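\documentclass[12pt]{amsart}

\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HD}{\mathrm{HD}}
\newcommand{\Leb}{\mathrm{Leb}_2}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Stable sets of non-uniformly hyperbolic horseshoes]{An area argument for the Hausdorff dimension of stable sets of non-uniformly hyperbolic horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matheus and Palis that the stable and unstable sets of non-uniformly hyperbolic horseshoes have Hausdorff dimension less than two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the size of the stable and unstable sets of the \emph{non-uniformly hyperbolic horseshoes} constructed by Palis and Yoccoz \cite{PY09}. Matheus and Palis \cite{MP} proved that these sets have Hausdorff dimension less than two. Our purpose is to obtain their theorem from a single comparison of areas.

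We first describe the setting. The theorem is stated as Theorem \ref{t.main} below.

\subsection{Heteroclinic bifurcations in the Palis--Yoccoz setting}\label{ss.setting}

Let $K$ be a horseshoe of a $C^\infty$ diffeomorphism $g_0$ of a compact surface $M$, and let $p_s,p_u\in K$ be periodic points with different orbits. Assume that $W^s(p_s)$ and $W^u(p_u)$ have a quadratic tangency at a point $q\notin K$. Assume also that $K$ and the orbit $\mathcal O(q)$ have neighborhoods $U$ and $V$ whose union contains no full orbit outside $K\cup\mathcal O(q)$.

Let $(g_t)_{|t|<t_0}$ be a smooth family which unfolds the tangency with non-zero speed, creating two transverse intersections for $t>0$. Put
$$\Lambda_{g_t}:=\bigcap_{n\in\mathbb Z}g_t^{-n}(U\cup V).$$
The horseshoe $K$ is called \emph{slightly thick} if the transverse dimensions $d_s^0$ and $d_u^0$ of $W^s(K)$ and $W^u(K)$ satisfy
\begin{equation}\label{e.thick}
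(d_s^0+d_u^0)^2+(\max\{d_s^0,d_u^0\})^2<(d_s^0+d_u^0)+\max\{d_s^0,d_u^0\}.
\end{equation}

Under this hypothesis, Palis and Yoccoz define a set of \emph{strongly regular} parameters, which has density one at $0^+$. For these parameters $\Lambda_{g_t}$ is a non-uniformly hyperbolic horseshoe, and its stable and unstable sets have zero area \cite[Theorem 6]{PY09}. They conjectured that the dimensions of these sets are less than two, and close to $1+d_s^0$ and $1+d_u^0$. The first assertion was proved in \cite{MP}. The second was proved by Matheus, Palis and Yoccoz \cite{MPY} under hypotheses more restrictive than \eqref{e.thick}.

\subsection{Statement of the main result}

We write $\HD$ for Hausdorff dimension.

\begin{theorem}[Matheus--Palis]\label{t.main}
Let $(g_t)_{|t|<t_0}$ be as in Subsection \ref{ss.setting}, and assume \eqref{e.thick}. Every strongly regular parameter $t$ satisfies
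$$\HD(W^s(\Lambda_{g_t}))<2\quad\text{and}\quad\HD(W^u(\Lambda_{g_t}))<2.$$
\end{theorem}

\begin{remark}
Like the original proof, ours starts from the description of $\Lambda_{g_t}$ given in \cite{PY09}, and it excludes no further parameters. It uses no lemma of \cite{MP} or \cite{MPY}.
\end{remark}

\subsection{Outline of the proof of the main result}

By \cite{PY09}, the stable set consists of countably many copies of a lamination of dimension less than two and of an \emph{exceptional set} $\mathcal E^+$. The whole problem is to bound $\HD(\mathcal E^+)$. An orbit in $\mathcal E^+$ alternates between a fixed folding map and hyperbolic iterates $P_j\to Q_j$, which send a vertical strip of width $|P_j|$ onto a horizontal strip of width $|Q_j|$.

In \cite{MP}, a covering by squares is pulled back along each possible sequence of strips, and it is subdivided again at every fold. The sequences are then counted, and their contributions are added by means of two series, one over the first strip and one over the last.

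We go forward in time instead. Around an exceptional point we take one disc, of radius $r$, small enough to follow the orbit through $k$ strips. After $m$ iterates it lands in a set of area $O(|Q|^{7/5})$ which depends only on the last strip $Q=Q_k$. Since $|P_{j+1}|$ is much smaller than $|Q_j|$, the Jacobian is large: for $d$ close to $2$, the image of the disc has area at least $m^2|Q|^{6/5}r^d$.

By Vitali's lemma, it is enough to bound $\sum r^d$ over disjoint discs. Discs with the same $m$ have disjoint images, \emph{whatever strips they went through}, because the dynamics is injective. So the discs with given $Q$ and $m$ contribute $O(|Q|^{1/5}/m^2)$, and this is summable.

Thus the inductive construction of coverings, the counting of sequences and the series over the first strip all disappear. In exchange we use the basic fact from \cite{PY09} that long iterates have thin domains, which gives the factor $m^2$.

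Several ingredients have precedents. Playing $|P_{j+1}|$ against $|Q_j|$ goes back to the proof of zero area in \cite{PY09}, and it is also the key inequality in \cite{MP}. Estimating the dimension of $\mathcal E^+$ from the norm and the Jacobian of a whole composition is the idea of \cite{MPY}, where it is carried out with an interpolation lemma and a dyadic decomposition, one sequence of strips at a time. For uniformly hyperbolic sets, Shafikov and Wolf \cite{SW} bounded the dimension of stable sets by volume estimates. What we add is the packing of forward images of discs, which treats all sequences of strips together.

\subsection{Organization of the article}

Section \ref{s.prelim} states the results that we quote. Section \ref{s.proof} contains the proof of Theorem \ref{t.main}.

\section{Preliminaries}\label{s.prelim}

Apart from Vitali's lemma, everything in this section comes from \cite{PY09}. Our notation is that of \cite[Section 2]{MP}, where a longer account can be found.

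\subsection{Strongly regular parameters}

The construction of \cite{PY09} involves a constant $\beta>1$ depending on $g_0$, and small constants $0<\varepsilon_0\ll\eta\ll\tau\ll1$ for which
$$\widetilde\beta:=\beta(1-\eta)(1+\tau)^{-1}>1.$$
We fix a strongly regular parameter $t\in[\varepsilon_0,2\varepsilon_0]$ and write $g=g_t$, $\Lambda=\Lambda_{g_t}$. The definition of strong regularity enters only through its consequences listed below.

We also fix a Riemannian metric on $M$, with area $\Leb$ and open discs $B(z,r)$. In this section, $C\geq1$ stands for constants depending only on $g_0$ and on these choices of metric and charts.

\subsection{Rectangles and parabolic tongues}

The horseshoe has a Markov partition by finitely many disjoint rectangles $R_a$, each with a smooth chart $I_a^s\times I_a^u\to R_a$. Let $R$ be their union. The unfolding of the tangency creates two small compact \emph{tongues} $L_u\subset R_{a_u}$ and $L_s\subset R_{a_s}$, with $g^{N_0}(L_u)=L_s$ for a fixed integer $N_0\geq2$. The set $\Lambda$ is the maximal invariant set of $\widehat R:=R\cup\bigcup_{0<i<N_0}g^i(L_u)$.

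By construction (see \cite[Section 2]{PY09}), $L_s$ does not meet the horizontal sides of $R_{a_s}$, and $L_u$ does not meet the vertical sides of $R_{a_u}$. Let $\delta>0$ be a lower bound for the two corresponding distances.

\subsection{Affine-like iterates}\label{ss.affine}

The parameter $t$ comes with a countable class $\mathcal R$ of triples $(P,Q,n)$. Here $P$ is a vertical strip in some $R_a$, $Q=g^n(P)$ is a horizontal strip in some $R_{a'}$, and $g^n:P\to Q$ is \emph{affine-like}. This means that, in the charts, its graph $\{(x_0,y_0,x_1,y_1)\}$ is given by
$$x_0=A(y_0,x_1),\qquad y_1=B(y_0,x_1),\qquad (y_0,x_1)\in I_a^u\times I_{a'}^s,$$
with $A$ and $B$ smooth. In particular, a point of $\partial P$ either lies on a horizontal side of $R_a$ or is sent by $g^n$ to a vertical side of $R_{a'}$.

The \emph{widths} are $|P|:=\max|A_x|\leq1$ and $|Q|:=\max|B_y|\leq1$. The vertical sections of $Q$ have length at most $C|Q|$. The cone and distortion conditions satisfied by $\mathcal R$ give
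\begin{equation}\label{e.cone}
|A_y|\leq C,\quad |B_x|\leq C,\quad |A_x|\geq C^{-1}|P|,\quad |B_y|\geq C^{-1}|Q|.
\end{equation}
Finally, we have the stretched exponential estimate for widths \cite[Section 6]{PY09}:
\begin{itemize}
\item[(F1)] There is $\gamma>0$ such that $|P|\leq C\exp(-n^\gamma)$ for all $(P,Q,n)\in\mathcal R$.
\end{itemize}

\subsection{The exceptional set}

Infinite decreasing sequences of vertical strips of $\mathcal R$ intersect in \emph{stable curves}. Let $\widetilde{\mathcal R}^\infty_+$ be the union of these curves. The \emph{exceptional set} $\mathcal E^+$ consists of the points of $R$ whose forward orbit stays in $\widehat R$ and never meets $\widetilde{\mathcal R}^\infty_+$. By Theorem 4 and Subsection 11.6 of \cite{PY09}:
\begin{itemize}
\item[(F2)] $\HD(\widetilde{\mathcal R}^\infty_+)=1+d_s$ for some $d_s<1$, and
$$W^s(\Lambda)\subset\bigcup_{n\geq0}g^{-n}\big(\widetilde{\mathcal R}^\infty_+\cup\mathcal E^+\big).$$
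\end{itemize}

The \emph{parabolic core} $c(P)$ of $(P,Q,n)\in\mathcal R$ consists of the points of $P$ whose forward orbit stays in $\widehat R$ and which lie in no vertical strip of $\mathcal R$ properly contained in $P$. Let $\mathcal C_-$ be the set of elements with non-empty core. We need three more facts.
\begin{itemize}
\item[(F3)] (Subsection 11.7 and Lemma 24 of \cite{PY09}.) Each $z_0\in\mathcal E^+$ has an \emph{itinerary}, that is, a sequence $(P_j,Q_j,n_j)_{j\geq0}$ in $\mathcal C_-$ such that the points $z_{j+1}:=g^{n_j+N_0}(z_j)$ satisfy
$$z_j\in c(P_j),\qquad g^{n_j}(z_j)\in L_u,\qquad z_{j+1}\in L_s\qquad(j\geq0).$$
Moreover, $\max\{|P_1|,|Q_1|\}\leq\varepsilon_0^\beta$ and
$$\max\{|P_{j+1}|,|Q_{j+1}|\}\leq C|Q_j|^{\widetilde\beta}\qquad(j\geq1).$$
\item[(F4)] (Proposition 62 of \cite{PY09}.) For $(P,Q,n)\in\mathcal C_-$, the set $g^n(c(P))$ has diameter at most $C|Q|^{(1-\eta)/2}\leq C|Q|^{2/5}$.
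\item[(F5)] (Subsection 11.5.9 of \cite{PY09}.) There is $\sigma<1/5$, depending only on $g_0$, such that $\sum_{(P,Q,n)\in\mathcal C_-}|Q|^{\sigma}<\infty$.
\end{itemize}
In \cite{PY09}, the last series runs over all \emph{critical} strips $Q$, which include those of $\mathcal C_-$, and its exponent is slightly larger than $d_s^0+d_u^0-1$. The value $1/5$ appears because \eqref{e.thick} implies $d_s^0+d_u^0<6/5$.

Put $b:=\min\{\widetilde\beta,2\}>1$. As $\varepsilon_0$ is small, (F3) gives
\begin{equation}\label{e.widths}
|P_j|\leq2^{-j}\quad\text{and}\quad|Q_j|\geq C^{-1}|P_{j+1}|^{1/b}\qquad(j\geq1).
\end{equation}

\begin{remark}\label{r.symmetry}
The construction of \cite{PY09}, including the definition of strong regularity, is symmetric under time reversal. Hence we only have to prove Theorem \ref{t.main} for the stable set.
\end{remark}

\subsection{Vitali's covering lemma}

We use it in the following form \cite[Theorem 1.2]{He}. Any family of discs in $M$ with bounded radii has a countable subfamily of disjoint discs $B(w_i,r_i)$ such that the discs $B(w_i,5r_i)$ cover the union of the original family.

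\section{The dimension of the exceptional set}\label{s.proof}

Hausdorff dimension is countably stable and invariant under diffeomorphisms. So, by (F2) and Remark \ref{r.symmetry}, Theorem \ref{t.main} follows from:

\begin{theorem}\label{t.E}
$\HD(\mathcal E^+)\leq1+1/b<2$.
\end{theorem}

Fix $d$ with $1+1/b<d<2$. Note that $d>3/2$ and that $\theta:=d-1-1/b$ is positive. From now on, the constants $C$ may also depend on $g$ and $d$.

We start with the effect of one strip and one fold on a small disc.

\begin{lemma}\label{l.step}
There is $0<\kappa<1$ with the following property. Let $(P,Q,n)\in\mathcal R$, let $z\in P\cap L_s$ satisfy $g^n(z)\in L_u$, and put $h:=g^{n+N_0}$. Then $B(z,\kappa|P|)\subset P$, and on $P$ one has
$$\|Dh\|\leq\frac1{\kappa|P|}\qquad\text{and}\qquad|\det Dh|\geq\kappa\frac{|Q|}{|P|}.$$
\end{lemma}

\begin{proof}
In the charts,
$$Dg^n=\frac1{A_x}\begin{pmatrix}1&-A_y\\ B_x&A_xB_y-A_yB_x\end{pmatrix},\qquad\det Dg^n=\frac{B_y}{A_x}.$$
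By \eqref{e.cone}, we have $\|Dg^n\|\leq C/|P|$ and $|\det Dg^n|\geq C^{-1}|Q|/|P|$ on $P$. Composing with the fixed diffeomorphism $g^{N_0}$ only changes the constants.

Let $z'$ be a point of $\partial P$ nearest to $z$, and put $s:=\dist(z,z')$. A shortest path from $z$ to $z'$ stays in $P$. If $z'$ is on a horizontal side of $R_{a_s}$, then $s\geq\delta$. Otherwise $g^n(z')$ is on a vertical side of $R_{a_u}$, so that
$$\delta\leq\dist(g^n(z),g^n(z'))\leq Cs/|P|.$$
In both cases $s\geq\kappa|P|$, provided that $\kappa$ is small.
\end{proof}

To each $(P,Q,n)\in\mathcal C_-$ we attach the \emph{target}
$$S(Q):=\big\{w\in g^{N_0}(Q):\ \dist\big(w,g^{n+N_0}(c(P))\big)<|Q|^{2/5}\big\}.$$
By (F4), the set $g^{-N_0}(S(Q))\subset Q$ has diameter at most $C|Q|^{2/5}$. Its vertical sections have length at most $C|Q|$. Therefore
\begin{equation}\label{e.target}
\Leb(S(Q))\leq C|Q|^{7/5}.
\end{equation}

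Let $X$ be the set of the points $z_1$ obtained in (F3) as $z_0$ runs over $\mathcal E^+$. Since $\mathcal E^+\subset\bigcup_{n\geq0}g^{-n}(X)$, it suffices to show that $\HD(X)\leq d$. For each $z=z_1\in X$, choose one corresponding $z_0$ and its itinerary. For $k\geq1$, define a time and a radius by
$$m_k(z):=\sum_{j=1}^k(n_j+N_0),\qquad r_k(z):=|Q_k|^{2/5}\prod_{j=1}^k\big(\kappa|P_j|\big)\leq\kappa^k.$$

The next lemma says that the disc with this radius is sent into a target, and that its image is large.

\begin{lemma}\label{l.disc}
For all large $k$ and all $z\in X$, the disc $D:=B(z,r)$ with $r=r_k(z)$ and the time $m=m_k(z)$ satisfy
$$g^m(D)\subset S(Q_k)\qquad\text{and}\qquad\Leb(g^m(D))\geq m^2\,|Q_k|^{6/5}\,r^d.$$
\end{lemma}

\begin{proof}
For $1\leq j\leq k+1$, let $D_j$ be the disc with center $z_j$ and radius $|Q_k|^{2/5}\prod_{i=j}^k(\kappa|P_i|)$. Thus $D_1=D$, and $D_{k+1}$ has radius $|Q_k|^{2/5}$. For $j\leq k$, Lemma \ref{l.step} and the mean value inequality give
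$$D_j\subset P_j\qquad\text{and}\qquad g^{n_j+N_0}(D_j)\subset D_{j+1}.$$
Hence $g^m(D)\subset g^{N_0}(Q_k)\cap D_{k+1}$. This set is contained in $S(Q_k)$, because $z_{k+1}\in g^{n_k+N_0}(c(P_k))$.

Put $p:=|P_1|\cdots|P_k|$. By \eqref{e.widths}, we have $|Q_1|\cdots|Q_{k-1}|\geq C^{-k}p^{1/b}$. So Lemma \ref{l.step} shows that, everywhere on $D$,
$$|\det Dg^m|\geq\kappa^k\,\frac{|Q_1|\cdots|Q_k|}{p}\geq C^{-k}\,|Q_k|\,p^{1/b-1}.$$
Also, since $2-d<1/2$,
$$\Leb(D)\geq C^{-1}r^d\,r^{2-d}\geq C^{-k}\,r^d\,|Q_k|^{1/5}\,p^{2-d}.$$
Multiplying these two bounds, we get
\begin{equation}\label{e.area}
\Leb(g^m(D))\geq C^{-k}p^{-\theta}\,|Q_k|^{6/5}\,r^d.
\end{equation}

It remains to check that $C^{-k}p^{-\theta}\geq m^2$. By (F1), we have $(n_j+N_0)^2\leq C|P_j|^{-\theta/2}$. A sum of numbers that are all at least $2$ does not exceed their product, so $m^2\leq C^kp^{-\theta/2}$. Finally, $p\leq2^{-k^2/2}$ by \eqref{e.widths}, so $p^{-\theta/2}$ exceeds any fixed exponential $C^k$ once $k$ is large, uniformly in $z$.
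\end{proof}

We can now conclude by comparing areas inside each target.

\begin{proof}[Proof of Theorem \ref{t.E}]
Fix a large $k$ and apply Vitali's lemma to the discs $B(z,r_k(z))$, $z\in X$. We obtain disjoint discs $B(w_i,\rho_i)$, with $w_i\in X$ and $\rho_i=r_k(w_i)$, such that the discs $B(w_i,5\rho_i)$ cover $X$.

For $(P,Q,n)\in\mathcal C_-$ and $m\geq1$, let $I(Q,m)$ be the set of indices $i$ such that $m_k(w_i)=m$ and the $k$-th element of the itinerary of $w_i$ is $(P,Q,n)$. Since $g^m$ is injective, the sets $g^m(B(w_i,\rho_i))$ with $i\in I(Q,m)$ are disjoint. By Lemma \ref{l.disc} and \eqref{e.target},
$$m^2|Q|^{6/5}\sum_{i\in I(Q,m)}\rho_i^d\ \leq\ \Leb(S(Q))\ \leq\ C|Q|^{7/5}.$$
Summing over $Q$ and $m$ gives
\begin{equation}\label{e.sum}
\sum_i\rho_i^d\ \leq\ C\sum_{m\geq1}\frac1{m^2}\sum_{(P,Q,n)\in\mathcal C_-}|Q|^{1/5}.
\end{equation}
The right-hand side is finite by (F5), and it does not depend on $k$. The discs $B(w_i,5\rho_i)$ have diameter at most $10\kappa^k$, which tends to $0$ as $k\to\infty$. Hence $X$ has finite $d$-dimensional Hausdorff measure, and $\HD(\mathcal E^+)\leq d$.

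Letting $d$ decrease to $1+1/b$ proves Theorem \ref{t.E}, and with it Theorem \ref{t.main}.
\end{proof}

\begin{remark}
The estimate (F1) serves only to sum over the times $m$. It can be replaced by the count used in \cite{MP}: itineraries with prescribed $P_0$ and $Q_k=Q$ have at most $C|Q|^{-C\eta}$ possible beginnings $(P_0,\dots,P_k)$, where $C$ depends only on $g_0$ \cite[p.~193]{PY09}.

Indeed, \eqref{e.area} does not use (F1), and it gives Lemma \ref{l.disc} without the factor $m^2$. Split $X$ into countably many parts according to $P_0$. In each part, at most $C|Q|^{-C\eta}$ times $m$ occur with a given $Q$. The right-hand side of \eqref{e.sum} then becomes $C\sum|Q|^{1/5-C\eta}$, which is finite by (F5) because $\eta$ is small.
\end{remark}

\begin{remark}
We have shown that $\HD(W^s(\Lambda))\leq\max\{1+d_s,\,1+1/b\}$. The threshold $\widetilde\beta(d-1)>1$ is the same one that limits the argument of \cite{MP}. As explained in the last remark of that paper, it does not lead to the expected value $1+d_s$ when $d_s^0+d_u^0>1$. We make no new claim about that part of the Palis--Yoccoz conjecture.
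\end{remark}

\end{document}
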